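\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{intrthm}{Theorem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Optimal Johnson--Schechtman inequalities]{Optimal constants in weighted and multivariate Johnson--Schechtman inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constants in Rzeszut's weighted Johnson--Schechtman inequality and in his decomposition theorem for generalized $U$-statistics of order two. Both are expressed through the Poisson distribution. For every order $m$ we prove a weighted decomposition inequality, again with the best constant. It follows that the constant in the unweighted theorem for $L^1(\ell^p)$, previously bounded by $2^{m^2+O(m)}$, lies between $(e/(e-1))^{m/p'}$ and $2^{m/p'}$. The upper bound needs only pairwise independence within each sample and is exact in that generality. We also extend the estimate from powers to all continuous nondecreasing concave functions.
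\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The inequalities of Rosenthal \cite{Ros} and of Johnson and Schechtman \cite{JS} describe the moments of a sum of independent random variables in terms of the disjoint sum of its terms. For moments of order below one, the description reads
\begin{equation}\label{eq:JS}
\E\Big(\sum_{k=1}^n |f_k(X_k)|^p\Big)^{1/p}\simeq \Big\|\bigsqcup_k f_k\Big\|_{(L^1+L^p)(\Ob)}.
\end{equation}
Here $X_1,\dots,X_n$ are independent with law $\mu$ on $\Omega$, and $\Ob$ is the disjoint union of $n$ copies of $(\Omega,\mu)$. Throughout, $1<p<\infty$ and $p'=p/(p-1)$; the case $p=1$ is trivial. Constants in inequalities of this kind have been studied at length. Their growth in Rosenthal's inequality was found in \cite{JSZ}. For exact values and extremal configurations see \cite{IS,Sch}, and for rearrangement invariant spaces see \cite{AS}.

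To pass to $U$-statistics, take independent variables $X^{(j)}_k$, $j\le m$, $k\le n$, with law $\mu$. We call $(X^{(j)}_k)_{k\le n}$ the $j$-th sample. For $i\in[n]^m$ put $X_i=(X^{(1)}_{i_1},\dots,X^{(m)}_{i_m})$. A family of kernels $f_i\in L^1(\Omega^m)$ is a single function $f=\bigsqcup_i f_i$ on $\Ob^m$, and we set
\[
\|f\|_{m,p}=\inf_{f=\sum_J a^{(J)}}\ \sum_{J\subset[m]}\|a^{(J)}\|_{L^1(\Ob^{J'},L^p(\Ob^J))},\qquad J'=[m]\setminus J .
\]
Klass and Nowicki \cite{KN} estimated expectations of functions of moderate growth of nonnegative $U$-statistics of order two. Gin\'e, Lata\l a and Zinn \cite{GLZ} extended Rosenthal's inequality to all orders. The counterpart of \eqref{eq:JS} is the decomposition theorem of Rzeszut \cite[Theorems 4.3 and 4.5]{Rz}:
\begin{equation}\label{eq:Rz}
C_{m,p}^{-1}\|f\|_{m,p}\le \E\Big(\sum_i|f_i(X_i)|^p\Big)^{1/p}\le\|f\|_{m,p}.
\end{equation}
We let $C_{m,p}$ be the least constant that works for all $n$, $\Omega$ and $f$. The induction in \cite{Rz} gives $C_{m,p}\le 2^{m^2+O(m)}$. A version for analytic kernels, with unspecified dependence on $m$, was proved later in \cite{Rz2}.

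That induction rests on a weighted form of \eqref{eq:JS}. If $0\le W_k\le1$ are arbitrary random variables with $\E(W_k\mid X_k)\ge\kappa$, then
\begin{equation}\label{eq:weighted}
\E\Big(\sum_k|W_kf_k(X_k)|^p\Big)^{1/p}\ge c\,\|f\|_{1,p}.
\end{equation}
By \cite[Theorem 3.5]{Rz} one can take $c=2^{-1/p'}\kappa^p$, and $c=2^{-1/p'}\kappa^{1+1/p'}$ if the weights are $\{0,1\}$-valued.

We now describe our results. Let $N$ be a Poisson variable with mean $1$. For $0<\kappa\le1$ let $s$ be the integer with $\PP(N>s)<\kappa\le\PP(N\ge s)$, and put
\begin{equation}\label{eq:gamma}
\gamma_p(\kappa)=\frac{\kappa-\PP(N>s)}{(1+s)^{1/p'}}+\sum_{l>s}\frac{\PP(N=l)}{(1+l)^{1/p'}},
\qquad \gamma_p=\gamma_p(1)=\E N^{1/p}.
\end{equation}
The first result settles the constant in \eqref{eq:weighted} (see Theorem \ref{thm:one}).

\begin{intrthm}\label{intro1}
For all $p$ and $\kappa$, the best constant in \eqref{eq:weighted} is $c=\gamma_p(\kappa)$. In particular, $C_{1,p}=\gamma_p^{-1}$.
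\end{intrthm}

The second does the same for the decomposition into four summands (see Theorem \ref{thm:two}).

\begin{intrthm}\label{intro2}
For all kernels $f_{k,l}\in L^1(\Omega^2)$,
\[
\big(\E N^{1/p}\big)^2\,\|f\|_{2,p}\le\E\Big(\sum_{k,l}\big|f_{k,l}(X^{(1)}_k,X^{(2)}_l)\big|^p\Big)^{1/p}\le\|f\|_{2,p},
\]
and both constants are best possible.
\end{intrthm}

For general $m$ we combine \eqref{eq:Rz} and \eqref{eq:weighted} in one inequality, in which the weights need not be bounded (see Theorem \ref{thm:gen}). Let $B_r=\E N^r$ be the $r$-th Bell number, that is, the number of partitions of an $r$-element set.

\begin{intrthm}\label{intro3}
Let $m,r\ge1$ be integers and $\frac1\beta=1+\frac1{rp'}$. If $W_i\ge0$ and $\E(W_i^\beta\mid X_i)\ge1$ for all $i$, then
\[
\E\Big(\sum_i|W_if_i(X_i)|^p\Big)^{1/p}\ge B_{r+1}^{-m/(rp')}\,\|f\|_{m,p}.
\]
The constant is best possible for all $m,r,p$. For $r=1$ it equals $2^{-m/p'}$, and the inequality remains true if the variables within each sample are only pairwise independent. In that class the constant is best possible even for $W_i\equiv1$.
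\end{intrthm}

This determines the order of $\log C_{m,p}$, uniformly in both parameters (see Corollary \ref{cor:growth}):
\begin{equation}\label{eq:growth}
\Big(\frac e{e-1}\Big)^{m/p'}\le\gamma_p^{-m}\le C_{m,p}\le2^{m/p'}.
\end{equation}
For the square function, for instance, $1.293^m\le C_{m,2}\le1.415^m$. Theorem \ref{intro3} also gives, for every $m$, the exact asymptotics as $\kappa\to0$ of the best constant for $[0,1]$-valued weights. One question is left open. For $m\ge3$ and fully independent variables we do not determine the exact value of the unweighted constant $C_{m,p}$. We conjecture that it is $\gamma_p^{-m}$, as it is for $m=1,2$.

The proofs work on the dual side and do not use induction on $m$. They draw on several earlier ideas. The proof of Theorem \ref{intro1} is an $\ell^p$ relative of the fair contention resolution of Feige and Vondr\'ak \cite{FV}, whose constant $1-1/e$ is the limit of $\gamma_p$ as $p\to\infty$. The use of Finner's inequality \cite{Fin} in Theorem \ref{intro2} follows the proof by Lubetzky and Zhao \cite{LZ} of the theorems of Kahn \cite{Kahn} and of Galvin and Tetali \cite{GT} on regular bipartite graphs. The case $r=1$ of Theorem \ref{intro3} is a second moment argument in the spirit of de Caen's bound \cite{dC} and of the estimate for spread families in \cite[Lemma 4.1]{FKNP}. A conditional H\"older inequality was already used to separate the weights in \cite{Rz}.

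Section \ref{sec:tools} contains the duality and the example behind the optimality statements. Theorem \ref{intro1} is proved in Section \ref{sec:weighted}, and Theorems \ref{intro2} and \ref{intro3} in Section \ref{sec:decomp}. In Section \ref{sec:concave} we replace $t^{1/p}$ in \eqref{eq:Rz} by a general concave function.

\section{Basic notions and tools}\label{sec:tools}

\textbf{Notation.} We identify $\Ob$ with $[n]\times\Omega$, carrying the product of the counting measure and $\mu$. The components of a function $h$ on $\Ob^m$ are denoted by $h_i$, so that $\E\sum_ih_i(X_i)=\int h$. The variables $N,N_1,N_2$ are Poisson with mean $1$, independent of each other and of everything else. We use the identity $\E\, Ng(N)=\E g(1+N)$. It gives the formula for $\gamma_p(1)$ in \eqref{eq:gamma}, as well as $\E(1+N)^r=B_{r+1}$.

\textbf{Duality.} A measurable $h\ge0$ on $\Ob^m$ is called \emph{admissible} if
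\begin{equation}\label{eq:adm}
\int_{\Ob^J}h(x_J,x_{J'})\dd x_J\le1\qquad\text{for all }J\subset[m]\text{ and all }x_{J'}.
\end{equation}
For $J=\emptyset$ this means $h\le1$. If \eqref{eq:adm} holds only almost everywhere, we obtain an admissible function by setting $h=0$ on the exceptional cylinders, which are null sets.

\begin{lem}\label{lem:dual}
For $f\in L^1(\Ob^m)$ we have $\|f\|_{m,p}=\sup_h\int|f|h^{1/p'}$, where $h$ runs over admissible functions.
\end{lem}

\begin{proof}
Since $\Ob$ has finite measure, $\|\cdot\|_{m,p}$ is an equivalent norm on $L^1(\Ob^m)$. Its continuous functionals are therefore given by functions $g\in L^\infty$. Such a functional has norm at most $1$ if and only if it has norm at most $1$ on each of the $2^m$ summands. This means that $\|g\|_{L^\infty(\Ob^{J'},L^{p'}(\Ob^J))}\le1$ for every $J$, which is \eqref{eq:adm} almost everywhere for $h=|g|^{p'}$. The claim follows from the Hahn--Banach theorem.
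\end{proof}

\textbf{Finner's inequality.} We need the following form of the result of \cite{Fin}.

\begin{lem}[Finner]\label{lem:finner}
Let $(Q_y)$ be finitely many independent random variables. For $x$ in a finite set, let $V_x\ge0$ be a bounded function of $(Q_y)_{y\in A_x}$ and let $\lambda_x>0$. If $\sum_{x:\,y\in A_x}\lambda_x\le1$ for every $y$, then
\[
\E\prod_xV_x^{\lambda_x}\le\prod_x(\E V_x)^{\lambda_x}.
\]
\end{lem}

\begin{proof}
Let $\E_y$ integrate out $Q_y$. The factors depending on $Q_y$ have total exponent at most $1$, so $\E_y\prod_xV_x^{\lambda_x}\le\prod_x(\E_yV_x)^{\lambda_x}$ by H\"older's inequality. Repeat this for each $y$.
\end{proof}

\textbf{The extremal example.} One construction shows the optimality of all our lower bounds for fully independent variables.

\begin{lem}\label{lem:example}
Let $w\ge0$ be a function of at most polynomial growth on $\{0,1,\dots\}$, and let $\Omega=[0,1]$ with Lebesgue measure. Put
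\[
\varepsilon^{(j)}_k=\one_{\{X^{(j)}_k\le1/n\}},\qquad f_i=\one_{[0,1/n]^m},\qquad W_i=\prod_{j=1}^mw\Big(\sum_{k\ne i_j}\varepsilon^{(j)}_k\Big).
\]
Then $\|f\|_{m,p}=1$ and $W_i$ is independent of $X_i$. As $n\to\infty$, we have $\E W_i^\beta\to(\E w(N)^\beta)^m$ for each $\beta>0$, and
\[
\E\Big(\sum_i|W_if_i(X_i)|^p\Big)^{1/p}\to\Big(\E\, w(N)(1+N)^{-1/p'}\Big)^m .
\]
\end{lem}

\begin{proof}
The function $f$ is the indicator of a product of sets of measure $1$. It is admissible and $\int f=1$, so $\|f\|_{m,p}=1$ by Lemma \ref{lem:dual}. The weight $W_i$ involves none of the coordinates of $X_i$. Both expectations factor over $j$, so we may take $m=1$. Let $S=\sum_k\varepsilon_k$ and $S'=S-\varepsilon_1$. All indices $k$ with $\varepsilon_k=1$ have the same weight $w(S-1)$. Hence
\[
\E\Big(\sum_k(W_k\varepsilon_k)^p\Big)^{1/p}
=\sum_k\E\frac{\varepsilon_k\,w(S-\varepsilon_k)}{(1+S-\varepsilon_k)^{1/p'}}
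=\E\frac{w(S')}{(1+S')^{1/p'}},
\]
and $\E W_k^\beta=\E w(S')^\beta$. Finally, $\PP(S'=l)\le1/l!$ and $\PP(S'=l)\to\PP(N=l)$, so dominated convergence applies.
\end{proof}

\section{Weighted inequalities}\label{sec:weighted}

In this section $m=1$. To bound an $\ell^p$ norm from below, we pair it with a random vector in the unit ball of $\ell^{p'}$. The next lemma supplies that vector. Let $\mathcal G$ be the sigma-algebra generated by all the $X_k$ and all the weights.

\begin{lem}\label{lem:alloc}
Let $h$ be admissible on $\Ob$. On an extension of the probability space there are variables $M_1,\dots,M_n$ such that $M_k$ is Poisson with mean $1$ and independent of $X_k$, and
\[
\sum_kh_k(X_k)\,\E\Big(\frac1{1+M_k}\,\Big|\,\mathcal G\Big)\le1\quad\text{a.s.}
\]
\end{lem}

\begin{proof}
Put $q_k=\E h_k(X_k)$, so that $\sum_kq_k\le1$. Conditionally on $\mathcal G$, choose independent nonnegative integers $L_1,\dots,L_n$ with
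\[
\PP(L_k=l\mid\mathcal G)=h_k(X_k)\frac{e^{-q_k}q_k^{\,l-1}}{l!},\qquad l\ge1,
\]
where $0^0=1$. These numbers have sum at most $h_k(X_k)\le1$, and the remaining mass is put at $0$. The pairs $(X_k,L_k)$ are independent, and $L_k$ is Poisson with mean $q_k$.

Take further Poisson variables $L_0,L_1',\dots,L_n'$ with means $1-\sum_kq_k,q_1,\dots,q_n$, independent of each other and of all the above. Let $L=L_0+\dots+L_n$ and $M_k=L-L_k+L_k'$. Then $M_k$ is Poisson with mean $1$ and independent of $X_k$. With $0/0=0$, conditional independence of $L_k$ and $L-L_k$ gives
\begin{align*}
\E\Big(\frac{L_k}L\,\Big|\,\mathcal G\Big)
&=h_k(X_k)\sum_{l\ge1}\frac{e^{-q_k}q_k^{\,l-1}}{(l-1)!}\,\E\Big(\frac1{l+L-L_k}\,\Big|\,\mathcal G\Big)\\
&=h_k(X_k)\,\E\Big(\frac1{1+M_k}\,\Big|\,\mathcal G\Big).
\end{align*}
It remains to sum over $k$.
\end{proof}

With $s$ as in \eqref{eq:gamma}, let $w_\kappa(l)=0$ for $l<s$ and $w_\kappa(l)=1$ for $l>s$, and choose $w_\kappa(s)\in(0,1]$ so that $\E w_\kappa(N)=\kappa$. Then
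\[
\gamma_p(\kappa)=\E\, w_\kappa(N)(1+N)^{-1/p'}.
\]
Since $w_\kappa$ increases with $\kappa$, the function $\kappa\mapsto\gamma_p(\kappa)$ is $1$-Lipschitz.

\begin{thm}\label{thm:one}
Let $0<\kappa\le1$, $0\le W_k\le1$ and $\E(W_k\mid X_k)\ge\kappa$. Then
\[
\E\Big(\sum_k|W_kf_k(X_k)|^p\Big)^{1/p}\ge\gamma_p(\kappa)\,\|f\|_{1,p},
\]
and the constant is best possible.
\end{thm}

\begin{proof}
Fix an admissible $h$, take $M_k$ from Lemma \ref{lem:alloc}, and let $V_k=(1+M_k)^{-1/p'}$. By that lemma and Jensen's inequality, the vector with coordinates $h_k(X_k)^{1/p'}\E(V_k\mid\mathcal G)$ lies in the unit ball of $\ell^{p'}$. Therefore
\begin{equation}\label{eq:pair}
\E\Big(\sum_k|W_kf_k(X_k)|^p\Big)^{1/p}\ge\sum_k\E\Big[|f_k(X_k)|\,h_k(X_k)^{1/p'}\,\E(W_kV_k\mid X_k)\Big].
\end{equation}
Put $t=(1+s)^{-1/p'}$ and $V=(1+N)^{-1/p'}$, and note that $(t-V)_+=w_\kappa(N)(t-V)$. Since $0\le W_k\le1$, we have $W_kV_k\ge tW_k-(t-V_k)_+$. The variable $V_k$ is independent of $X_k$ and has the law of $V$, so
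\[
\E(W_kV_k\mid X_k)\ge t\kappa-\E(t-V)_+=\E\, w_\kappa(N)V=\gamma_p(\kappa).
\]
Insert this in \eqref{eq:pair} and apply Lemma \ref{lem:dual}.

For optimality, use Lemma \ref{lem:example} with $w=w_{\kappa'}$, where $\kappa<\kappa'\le1$. The hypothesis on the weights holds for large $n$, so the best constant is at most $\gamma_p(\kappa')$. Now let $\kappa'\downarrow\kappa$. For $\kappa=1$ take $w\equiv1$.
\end{proof}

The $\ell^p$-valued form considered in \cite[Theorem 3.5]{Rz}, with kernels $f_{k,l}$ and weights $W_{k,l}$, holds with the same constant. Indeed, let $f_k=(\sum_l|f_{k,l}|^p)^{1/p}$, and let $W_k$ be the average of the $W_{k,l}$ with coefficients $|f_{k,l}(X_k)|^p/f_k(X_k)^p$, with $W_k=1$ where $f_k(X_k)=0$. Then $\E(W_k\mid X_k)\ge\kappa$, and $\sum_l|W_{k,l}f_{k,l}(X_k)|^p\ge|W_kf_k(X_k)|^p$ by Jensen's inequality.

\section{Decomposition theorems}\label{sec:decomp}

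\subsection{The case $m=2$}
We first estimate the Laplace transform of a $U$-statistic whose kernel has admissible support.

\begin{lem}\label{lem:laplace}
Let $\Omega$ be finite, let $A\subset\Ob^2$ be such that $\one_A$ is admissible, and let $G\ge0$ vanish outside $A$. Then $Z=\sum_{k,l}G_{k,l}(X^{(1)}_k,X^{(2)}_l)$ satisfies
\begin{equation}\label{eq:laplace}
\E\big(1-e^{-Z}\big)\ge\int_A\E\big(1-e^{-N_1N_2G(x,y)}\big)\dd x\dd y .
\end{equation}
Consequently, $\E Z^{1/p}\ge\gamma_p^2\int_AG^{1/p}$.
\end{lem}

\begin{proof}
Discard points of measure zero and let $\lambda_x$ be the mass of $x\in\Ob$. Let $P_x,Q_y$, for $x,y\in\Ob$, be Poisson variables with means $\lambda_x,\lambda_y$, independent of each other and of the samples. Write $\psi(t)=\E e^{-tN}=\exp(e^{-t}-1)$. For any $a\ge0$ on $\Ob$ and $j=1,2$, the inequality $1-u\le e^{-u}$ gives
\begin{align*}
\E\exp\Big(-\sum_ka_k(X^{(j)}_k)\Big)&=\prod_k\Big(1-\int_\Omega(1-e^{-a_k})\dd\mu\Big)\\
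&\le\prod_x\psi(a(x))^{\lambda_x}=\E\exp\Big(-\sum_xa(x)P_x\Big).
\end{align*}
Apply this to the first sample with the second fixed, and then to the second sample with $(P_x)$ fixed. Writing $A_x=\{y:(x,y)\in A\}$ and $H_x=\sum_{y\in A_x}G(x,y)Q_y$, we get
\[
\E e^{-Z}\le\E\exp\Big(-\sum_xP_xH_x\Big)=\E\prod_x\psi(H_x)^{\lambda_x}.
\]
For every $y$, admissibility gives $\sum_{x:\,y\in A_x}\lambda_x\le1$. Lemma \ref{lem:finner} therefore yields
\[
\E e^{-Z}\le\prod_x\big(\E\psi(H_x)\big)^{\lambda_x}.
\]
For every $x$ we also have $\sum_{y\in A_x}\lambda_y\le1$. Integrating out the $Q_y$ and using H\"older's inequality with respect to $N_1$, we obtain
\[
\E\psi(H_x)=\E e^{-N_1H_x}=\E\prod_{y\in A_x}\psi\big(N_1G(x,y)\big)^{\lambda_y}\le\prod_{y\in A_x}b_{x,y}^{\lambda_y},
\]
where $b_{x,y}=\E\psi(N_1G(x,y))=\E e^{-N_1N_2G(x,y)}$. Lastly, $\sum_{(x,y)\in A}\lambda_x\lambda_y\le1$, so the inequality between the geometric and arithmetic means gives
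\[
\E e^{-Z}\le\prod_{(x,y)\in A}b_{x,y}^{\lambda_x\lambda_y}\le1-\sum_{(x,y)\in A}\lambda_x\lambda_y(1-b_{x,y}).
\]
This is \eqref{eq:laplace}.

For $z\ge0$, the integral $\int_0^\infty(1-e^{-tz})t^{-1-1/p}\dd t$ is a fixed positive multiple of $z^{1/p}$. Applying \eqref{eq:laplace} to $tG$ and integrating, we get
\[
\E Z^{1/p}\ge\E(N_1N_2)^{1/p}\int_AG^{1/p}=\gamma_p^2\int_AG^{1/p}.\qedhere
\]
\end{proof}

A general admissible function can be turned into an indicator by attaching an independent label to each variable. This gives the full result.

\begin{thm}\label{thm:two}
We have $C_{2,p}=\gamma_p^{-2}$. The constant $1$ on the right of \eqref{eq:Rz} is also best possible.
\end{thm}

\begin{proof}
For $n=1$ the right inequality in \eqref{eq:Rz} is an equality, because $h\equiv1$ is then admissible. Lemma \ref{lem:example} with $w\equiv1$ gives $C_{2,p}\ge\gamma_p^{-2}$. By Lemma \ref{lem:dual} it remains to prove that
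\begin{equation}\label{eq:goal}
\E\Big(\sum_if_i(X_i)^p\Big)^{1/p}\ge\gamma_p^2\int fh^{1/p'}
\end{equation}
for $f\ge0$ and admissible $h$.

Both sides are continuous in $f\in L^1$. We may thus assume that all $f_i$ are $\mathcal A\otimes\mathcal A$-measurable for a finite sigma-algebra $\mathcal A$ on $\Omega$. Replace each $h_i$ by its conditional expectation given $\mathcal A\otimes\mathcal A$. This preserves admissibility and, by concavity, does not decrease the right side. So we may assume that $\Omega$ is finite. Rounding $h$ down and passing to the limit, we may also assume that $qh$ is integer-valued for some integer $q\ge1$.

Let $\Omega_*=\Omega\times\Z_q$, with the uniform probability on $\Z_q=\{0,\dots,q-1\}$. Define
\[
A=\big\{((x,u),(y,v))\in(\Ob\times\Z_q)^2:\ (u+v)\bmod q<qh(x,y)\big\}.
\]
Fix $x,y$ and one of the labels $u,v$. Since $0\le h\le1$, the defining condition holds for exactly the proportion $h(x,y)$ of values of the other label. Hence $\one_A$ is admissible on $\overline{\Omega_*}^{\,2}$. Put $G=f^p/h$ on $A$, where $h$ is positive, and $G=0$ elsewhere. Then
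\[
\int_AG^{1/p}=\int fh^{1/p'},
\]
and the average of $G$ over the labels is $f^p\one_{\{h>0\}}\le f^p$.

Give every $X^{(j)}_k$ an independent uniform label, and let $Z$ be the $U$-statistic with kernel $G$ in the labelled variables. Jensen's inequality with respect to the labels and Lemma \ref{lem:laplace} give
\[
\E\Big(\sum_if_i(X_i)^p\Big)^{1/p}\ge\E Z^{1/p}\ge\gamma_p^2\int_AG^{1/p},
\]
which is \eqref{eq:goal}.
\end{proof}

\subsection{The general case}
We say that condition $(I_r)$ holds if every $X^{(j)}_k$ has law $\mu$, the $m$ samples are mutually independent, and within each sample any $r+1$ or fewer variables are independent.

\begin{lem}\label{lem:bell}
Assume $(I_r)$. Let $h$ be admissible on $\Ob^m$ and $H=\sum_ih_i(X_i)$. Then $\E(H^r\mid X_i)\le B_{r+1}^m$ for every $i$.
\end{lem}

\begin{proof}
Put $i^0=i$ and expand
\[
H^r=\sum_{i^1,\dots,i^r\in[n]^m}\ \prod_{t=1}^rh_{i^t}(X_{i^t}).
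\]
For each $j$, the coincidences among $i^0_j,\dots,i^r_j$ define a partition $\pi_j$ of $\{0,\dots,r\}$. There are $B_{r+1}^m$ sequences $(\pi_1,\dots,\pi_m)$. It suffices to show that the terms belonging to a fixed sequence contribute at most $1$.

For each $j$ and each block $b$ of $\pi_j$, introduce a variable $x_{j,b}\in\Ob$. If $0\in b$, fix it to be $(i_j,X^{(j)}_{i_j})$. Call the other variables free. Let $x^t\in\Ob^m$ have $j$-th coordinate $x_{j,b}$, where $b$ is the block of $\pi_j$ containing $t$. By $(I_r)$, the contribution in question is the integral of $\prod_{t=1}^rh(x^t)$ over the free variables, subject to the restriction that different blocks of the same $\pi_j$ use different copies of $\Omega$. We drop this restriction, which can only increase the integral.

For $t=r,r-1,\dots,1$ in turn, integrate over the variables $x_{j,b}$ with $\min b=t$. They do not occur in $x^1,\dots,x^{t-1}$, and they occupy distinct coordinates of $x^t$, forming a possibly empty set $J$. By \eqref{eq:adm}, this step replaces the factor $h(x^t)$ by a quantity at most $1$. After $r$ steps no factors and no free variables remain.
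\end{proof}

\begin{thm}\label{thm:gen}
Let $m,r\ge1$ be integers, let $\frac1\beta=1+\frac1{rp'}$, and assume $(I_r)$. If $W_i\ge0$ and $\E(W_i^\beta\mid X_i)\ge1$ for all $i$, then
\begin{equation}\label{eq:gen}
\E\Big(\sum_i|W_if_i(X_i)|^p\Big)^{1/p}\ge B_{r+1}^{-m/(rp')}\,\|f\|_{m,p}.
\end{equation}
The constant cannot be improved in either of the following special cases:
\begin{enumerate}
\item[(i)] all the variables $X^{(j)}_k$ are independent;
\item[(ii)] $r=1$ and $W_i\equiv1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $h$ and $H$ be as in Lemma \ref{lem:bell}. With $0/0=0$, the vector with coordinates $(h_i(X_i)/H)^{1/p'}$ lies in the unit ball of $\ell^{p'}$. Hence the left side of \eqref{eq:gen} is at least
\[
\sum_i\E\Big[|f_i(X_i)|\,h_i(X_i)^{1/p'}\,\E\big(W_iH^{-1/p'}\mid X_i\big);\ h_i(X_i)>0\Big].
\]
On the event $\{h_i(X_i)>0\}$ we have $H>0$. Since $r(1-\beta)=\beta/p'$, we can write $W_i^\beta=(W_iH^{-1/p'})^\beta(H^r)^{1-\beta}$ there. The conditional H\"older inequality and Lemma \ref{lem:bell} give
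\[
1\le\E(W_i^\beta\mid X_i)\le\E\big(W_iH^{-1/p'}\mid X_i\big)^\beta\,B_{r+1}^{m(1-\beta)}.
\]
Thus $\E(W_iH^{-1/p'}\mid X_i)\ge B_{r+1}^{-m/(rp')}$ on that event, and \eqref{eq:gen} follows from Lemma \ref{lem:dual}.

For (i), use Lemma \ref{lem:example} with $w(l)=(1+l)^{r+1/p'}$, and divide the weights by the number $(\E W_i^\beta)^{1/\beta}$. Both $w(l)^\beta$ and $w(l)(1+l)^{-1/p'}$ equal $(1+l)^r$. So the left side of \eqref{eq:gen} tends to $B_{r+1}^{m(1-1/\beta)}=B_{r+1}^{-m/(rp')}$, while $\|f\|_{m,p}=1$.

For (ii), let $n\ge3$, $\Omega=\{0,1\}$ and $a=\frac n{2(n-1)}$. Independently for each $j$, let the $j$-th sample be the indicator of a uniformly chosen two-element subset of $[n]$ with probability $a$, and zero otherwise. One entry equals $1$ with probability $1/(n-1)$, and two given entries do so with probability $1/(n-1)^2$. Hence $(I_1)$ holds. Let $f_i(x)=x_1\cdots x_m$. Then $f$ is the indicator of a product of sets of measure $\frac n{n-1}$, and $(\frac{n-1}n)^mf$ is admissible. Lemma \ref{lem:dual} gives $\|f\|_{m,p}\ge1$. The left side of \eqref{eq:gen} equals $(2^{1/p}a)^m$, which tends to $2^{-m/p'}$.
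\end{proof}

Let $c_{m,p}(\kappa)$ be the largest $c$ such that $\E(\sum_i|W_if_i(X_i)|^p)^{1/p}\ge c\|f\|_{m,p}$ whenever all $X^{(j)}_k$ are independent, $0\le W_i\le1$ and $\E(W_i\mid X_i)\ge\kappa$.

\begin{cor}\label{cor:growth}
The bounds \eqref{eq:growth} hold for all $m$ and $p$. Moreover, for fixed $m$ and $p$,
\[
c_{m,p}(\kappa)=(1+o(1))\,\kappa\Big(\frac{m\log\log(1/\kappa)}{\log(1/\kappa)}\Big)^{m/p'}\qquad\text{as }\kappa\to0 .
\]
\end{cor}

\begin{proof}
Theorem \ref{thm:gen} with $r=1$ and $W_i\equiv1$ gives $C_{m,p}\le2^{m/p'}$. Lemma \ref{lem:example} with $w\equiv1$ gives $C_{m,p}\ge\gamma_p^{-m}$. By H\"older's inequality,
\[
\gamma_p\le(\E N)^{1/p}\,\PP(N>0)^{1/p'}=(1-1/e)^{1/p'}.
\]
This proves \eqref{eq:growth}.

Put $L=\log(1/\kappa)$. For weights in $[0,1]$ we have $W_i^\beta\ge W_i$, so Theorem \ref{thm:gen} applies to $\kappa^{-1/\beta}W_i$. For every $r$ it yields
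\[
c_{m,p}(\kappa)\ge\kappa\big(e^{L/r}B_{r+1}^{m/r}\big)^{-1/p'}.
\]
Take $r=\lceil L/m\rceil$. The classical asymptotics $B_r^{1/r}\sim r/(e\log r)$, see \cite[Chapter 6]{dB}, show that $e^{L/r}B_{r+1}^{m/r}\sim(L/(m\log L))^m$. This is the lower estimate.

For the upper estimate, use Lemma \ref{lem:example} with $w=w_{\kappa'}$ and let $\kappa'\downarrow\kappa^{1/m}$. We get
\[
c_{m,p}(\kappa)\le\gamma_p(\kappa^{1/m})^m\le\kappa(1+s)^{-m/p'},
\]
where $s$ is the integer associated with $\kappa^{1/m}$ in \eqref{eq:gamma}. Since $e^{-1}/(s+1)!\le\PP(N>s)<e^{-L/m}$, we have $(s+1)\log(s+1)\ge L/m-1$. Hence $s+1\ge(1-o(1))L/(m\log L)$.
\end{proof}

As in \cite{Rz}, the summands $a^{(J)}$ can be made disjointly supported at the cost of a factor $2^m$: at each point, assign the whole value of $f$ to a summand of largest modulus. So the constant in that version of \eqref{eq:Rz} is also only exponential in $m$.

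\section{Concave functions of $U$-statistics}\label{sec:concave}

The dual formula of Lemma \ref{lem:dual} makes sense without homogeneity. Let $\varphi$ be continuous, concave and nondecreasing on $[0,\infty)$, with $\varphi(0)=0$. For measurable $F:\Ob^m\to[0,\infty)$ put
\[
\mathcal I_\varphi(F)=\sup_{h\text{ admissible}}\int_{\{h>0\}}h\,\varphi(F/h).
\]
For $\varphi(t)=t^{1/p}$ we have $\mathcal I_\varphi(|f|^p)=\|f\|_{m,p}$, so the following theorem extends \eqref{eq:Rz}.

\begin{thm}
Assume $(I_1)$ and let $Z=\sum_iF_i(X_i)$. Then
\[
2^{-m}\,\mathcal I_\varphi(F)\le\E\varphi(Z)\le\mathcal I_\varphi(F).
\]
Under $(I_1)$, neither constant can be improved simultaneously for all $\varphi$.
\end{thm}

\begin{proof}
For the upper bound, let $\theta_i=F_i(X_i)/Z$, with $0/0=0$, and define $h$ by $h_i(X_i)=\E(\theta_i\mid X_i)$. Fix $J$ and $i_{J'}$. The integral in \eqref{eq:adm}, evaluated at the random point $(i_j,X^{(j)}_{i_j})_{j\in J'}$, is the conditional expectation of $\sum_{i_J}\theta_i\le1$ given that point. Thus $h$ is admissible after a change on a null set. For $z>0$ the function $\theta\mapsto\theta\varphi(z/\theta)$ is concave on $(0,\infty)$. The conditional Jensen inequality gives
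\[
\E\varphi(Z)=\sum_i\E\Big[\theta_i\,\varphi\Big(\frac{F_i(X_i)}{\theta_i}\Big);\ F_i(X_i)>0\Big]\le\int_{\{h>0\}}h\,\varphi(F/h).
\]

For the lower bound, fix an admissible $h$ and $t>0$. The function $g=\min(F/t,h)$ is admissible. Put $Y=\sum_ig_i(X_i)$ and $K=2^m$. By Lemma \ref{lem:bell} with $r=1$,
\[
\E Y^2=\sum_i\E\big[g_i(X_i)\,\E(Y\mid X_i)\big]\le K\int g=K\,\E Y .
\]
Since $K\ge2$, we have $\min(y,1)\ge2y/K-y^2/K^2$ for $y\ge0$. Therefore
\[
\E\min(Z,t)\ge t\,\E\min(Y,1)\ge\frac tK\int g=\frac1K\int_{\{h>0\}}h\min(F/h,t).
\]
Also $\E Z=\int F$. Now $\varphi(z)=bz+\int_{(0,\infty)}\min(z,t)\dd\nu(t)$ for some $b\ge0$ and some positive measure $\nu$. Integrating in $t$ and taking the supremum over $h$ proves the lower bound.

The upper bound is an equality for linear $\varphi$. The optimality of $2^{-m}$ follows from Theorem \ref{thm:gen}(ii) on letting $p\to\infty$.
\end{proof}

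\end{document}
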